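\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{C_\lambda(I)}
\newcommand{\K}{\mathcal K(I)}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}

\begin{document}

\title[Typical periodic sets and limit shadowing]{Typical periodic sets and limit shadowing for Lebesgue measure preserving interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
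\subjclass[2020]{37E05, 37B65, 37C20, 28A78}
\keywords{Interval map, Lebesgue measure preserving, periodic points, packing dimension, limit shadowing, s-limit shadowing, generic properties}

\begin{abstract}
We show that, for a generic continuous Lebesgue measure preserving interval map, the fixed point set of each iterate has any prescribed generic property of compact sets. In particular, the periodic points of each period have packing dimension one. Next, we prove that s-limit shadowing is generic for these maps, which answers a question of Bobok, \v Cin\v c, Oprocha and Troubetzkoy. We then prove that every continuous interval map with shadowing has limit shadowing, which settles a problem of Good, Oprocha and Puljiz. Finally, we show that this implication does not extend to s-limit shadowing: it fails for a dense set of Lebesgue measure preserving maps.
\end{abstract}
\maketitle

\section{Introduction}

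A property is called \emph{generic} in a complete metric space if it holds on a dense $G_\delta$ subset. Generic conservative dynamics goes back to Oxtoby and Ulam \cite{OU}, who proved that ergodicity is generic for measure preserving homeomorphisms of manifolds. In dimension one the interesting conservative maps are non-invertible. Put $I:=[0,1]$, let $\lambda$ be the Lebesgue measure, and let $\CL$ be the set of maps in $C(I)$, the space of continuous self-maps of $I$, that preserve $\lambda$. Both spaces are complete in the uniform metric $\rho$. The generic map in $\CL$ is weakly mixing and has infinite topological entropy \cite{BT}, but has zero metric entropy \cite{BCOTent}. An open dense set of maps in $\CL$ consists of \emph{leo} maps, that is, maps for which each nondegenerate interval has an iterate equal to $I$ \cite{BCOTcp}.

Our starting point is the paper \cite{BCOT} of Bobok, \v Cin\v c, Oprocha and Troubetzkoy on periodic points and shadowing in $\CL$. Write $\fix(f,k)$ for the set of fixed points of $f^k$, $\per(f,k)$ for the set of points of least period $k$, and $\per(f)$ for the set of all periodic points. By \cite[Theorem 1]{BCOT}, for generic $f\in\CL$ the set $\fix(f,k)$ is a Cantor set of Hausdorff and lower box dimension zero, and $\per(f,k)$ has upper box dimension one. Analogues for maps with dense periodic points are in \cite{BCOTcp}. The same dimensions occur for a generic element of $\K$, the space of nonempty compact subsets of $I$ with the Hausdorff metric \cite{FW}. This suggests the following.

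\begin{question}
Does every generic property of compact sets pass to $\fix(f,k)$?
\end{question}

The answer is positive.

\begin{thm}\label{t:typical}
Let $k\ge1$ and let $\mathcal M\subset\K$ be meagre. Then $\fix(f,k)\notin\mathcal M$ for generic $f\in\CL$.
\end{thm}

This contains the statements about $\fix(f,k)$ quoted above and gives finer ones. A \emph{gauge} is a continuous nondecreasing function $\varphi\colon[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$, and $\mathcal H^\varphi$ is the associated Hausdorff measure.

\begin{cor}\label{c:typical}
Fix a gauge $\varphi$. For generic $f\in\CL$ and every $k\ge1$:
\begin{enumerate}
\item every nonempty relatively open subset of $\fix(f,k)$, and in particular $\per(f,k)$, has packing dimension one;
\item $\mathcal H^\varphi(\per(f))=0$;
\item $0<\mathcal H^\psi(\fix(f,k))<\infty$ for some gauge $\psi$ depending on $f$ and $k$;
\item $\per(f)$ is algebraically independent over $\mathbb Q$.
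\end{enumerate}
\end{cor}

We turn to shadowing, whose variants are recalled in Definition~\ref{d:shadowing}. Shadowing is generic in $C(I)$ \cite{Miz}, for maps of many other one-dimensional continua (see \cite{MS} for the latest result), and for conservative homeomorphisms of manifolds of dimension at least two \cite{GL}. In $\CL$, shadowing and periodic shadowing are generic by \cite[Theorem 3]{BCOT}. For the stronger s-limit shadowing property only density is obtained there, as Mazur and Oprocha \cite{MO} had done for continuous maps of manifolds. Genericity was later proved for circle maps \cite{BCOTcirc}, by a method that does not apply to the interval. The survey \cite{Survey} therefore asks:

\begin{question}
Does the generic map in $\CL$ have s-limit shadowing?
\end{question}

\begin{thm}\label{t:generic}
The s-limit shadowing property is generic in $\CL$, and also in $C(I)$.
\end{thm}

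One would like to remove the genericity assumption altogether.

\begin{question}\label{q:all}
Does shadowing imply limit shadowing, or even s-limit shadowing, for interval maps?
\end{question}

The question on limit shadowing was raised by Good, Oprocha and Puljiz \cite{GOP}. They proved both implications for piecewise linear maps of constant slope greater than one and for transitive piecewise monotone maps, and they showed that both fail on general compact metric spaces. Earlier, Meddaugh and Raines \cite{MR} had derived from shadowing a consequence of limit shadowing: every internally chain transitive set of the interval map is an $\omega$-limit set. We answer both parts of Question~\ref{q:all}.

\begin{thm}\label{t:limit}
Every $f\in C(I)$ with the shadowing property has the limit shadowing and periodic shadowing properties. For $f\in\CL$, shadowing and limit shadowing are equivalent.
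\end{thm}

\begin{thm}\label{t:counter}
The leo maps that have shadowing, limit shadowing and periodic shadowing, but do not have s-limit shadowing, are dense in $\CL$.
\end{thm}

In Theorem~\ref{t:limit}, the implication from limit shadowing to shadowing is due to Kawaguchi \cite{Kaw}, and it fails for general interval maps \cite{GOP}. Theorem~\ref{t:counter} shows that Theorem~\ref{t:generic} does not follow from the genericity of shadowing, even after discarding a nowhere dense set of maps. We do not treat the companion question of \cite{Survey} on homeomorphisms in higher dimensions.

Section~\ref{sec:prelim} collects notation and two perturbation tools. Theorem~\ref{t:typical} and its corollary are proved in Section~\ref{sec:per}. The three subsections of Section~\ref{sec:sh} prove Theorems~\ref{t:generic}, \ref{t:limit} and~\ref{t:counter}, in this order.

\section{Preliminaries}\label{sec:prelim}

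We write $B[x,r]:=[x-r,x+r]\cap I$, and $B(A,r)$ for the open $r$-neighborhood of a set $A$ in $I$. The length of an interval $J$ is $|J|$, and $\Int J$ is its interior in $\mathbb R$. An \emph{orbit} of $f$ is a sequence $(z_t)$ with $z_{t+1}=f(z_t)$. Let $\PA$ be the set of maps in $C(I)$ with finitely many affine pieces, none of slope zero, and put $\PA_\lambda:=\PA\cap\CL$. The slopes of a map in $\PA_\lambda$ have absolute value at least $1$.

We use two elementary stability facts. If a relatively open set contains $\fix(f,k)$, then it contains $\fix(g,k)$ for all $g$ near $f$. If $K,K'$ are compact intervals and $K'\subset\Int f(K)$, then $K'\subset g(K)$ for all $g$ near $f$. The next lemma is also standard (see \cite{BC}).

\begin{lem}\label{l:cover}
Let $f\in C(I)$ and let $K_t$, $t\ge0$, be nonempty compact intervals, possibly degenerate, with $f(K_t)\supset K_{t+1}$. Then there is an orbit with $z_t\in K_t$ for all $t$. If $K_{t+N}=K_t$ for all $t$, it can be chosen with $z_N=z_0$.
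\end{lem}

\subsection{Perturbations that preserve Lebesgue measure}
The first tool is the \emph{outer homeomorphism} used in \cite{BCOTcirc}, together with an estimate of its size.

\begin{lem}\label{l:norm}
Let $g_0\in\PA$ be onto and put $h(y):=\lambda(\{g_0<y\})$. Then $h$ is an increasing homeomorphism of $I$ and $h\circ g_0\in\PA_\lambda$. If $f\in\CL$ and $|g_0-f|\le\theta$ outside a set of measure $\tau$, then $\rho(h,\id)\le\theta+\tau$.
\end{lem}

\begin{proof}
The function $h$ is continuous and piecewise affine because $g_0\in\PA$, and strictly increasing because $g_0$ is onto. Since $\lambda(\{h\circ g_0<h(y)\})=h(y)$, the map $h\circ g_0$ preserves $\lambda$. Outside the exceptional set we have $\{f<y-\theta\}\subset\{g_0<y\}\subset\{f<y+\theta\}$, which gives the estimate.
\end{proof}

We call $h\circ g_0$ the \emph{normalization} of $g_0$. The lemma shows in particular that $\PA_\lambda$ is dense in $\CL$.

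The second tool comes from \cite{BT,BCOT}. For odd $m$, the \emph{$m$-fold window perturbation} of $f$ on a closed interval $C$ replaces the graph of $f|_C$ by $m$ copies, each compressed horizontally by the factor $m$, with every second copy reflected. It keeps the values at the endpoints of $C$, the image $f(C)$, and membership in $\PA_\lambda$. The absolute values of the slopes on $C$ are multiplied by $m$, and every subinterval of $C$ of length $2|C|/m$ is mapped onto $f(C)$. Applying it on all cells of a fine partition, we see that the maps in $\PA_\lambda$ whose slopes all have absolute value at least $4$ are dense in $\CL$.

\section{Periodic sets of generic Lebesgue measure preserving maps are typical compact sets}\label{sec:per}

The idea is to replace each point of $\fix(f,k)$ by an arbitrary nearby finite set, without creating any other fixed points of the $k$-th iterate.

\begin{proof}[Proof of Theorem~\ref{t:typical}]
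Let $\mathcal O\subset\K$ be open and dense, and let $U\subset\CL$ be nonempty and open. It suffices to find a nonempty open subset of $U$ on which $\fix(\cdot,k)\in\mathcal O$.

\smallskip\noindent\textbf{Step 1. Scales.}
Take $f\in U\cap\PA_\lambda$ whose slopes have absolute values in $[4,L]$, where $L>4$. The set $P:=\fix(f,k)$ is finite and nonempty, and $f$ permutes it. Choose $r_0>0$ so that distinct points of $P\cup\{0,1\}$ are more than $3Lr_0$ apart and
\begin{equation}\label{e:expand}
4|x-p|\le|f(x)-f(p)|\le L|x-p|\qquad(p\in P,\ x\in B[p,r_0]).
\end{equation}
Choose $r\in(0,r_0)$ so that every $g\in\CL$ with $\rho(g,f)\le(2L+2)r$ lies in $U$ and satisfies $\fix(g,k)\subset B(P,r_0)$. Put $J_p:=B[p,r]$ and $W_p:=B[p,Lr]$. The intervals $W_p$ are pairwise disjoint, and $f(J_p)\subset W_{f(p)}$.

The compact sets that lie in $\bigcup_p\Int J_p$ and meet every $\Int J_p$ form a nonempty open subset of $\K$. Hence one of them is a finite set $Q\in\mathcal O$. Choose pairwise disjoint closed intervals $T_q\subset\bigcup_p\Int J_p$ centered at the points $q\in Q$. Take them so short that $\mathcal O$ contains every compact subset of $\bigcup_qT_q$ that meets each $T_q$.

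\smallskip\noindent\textbf{Step 2. Perturbation.}
Choose $g_0\in\PA$, equal to $f$ outside $\bigcup_pJ_p$, such that for every $p\in P$:
\begin{enumerate}[(a)]
\item $g_0(T_q)=g_0(J_p)=W_{f(p)}$ for each $q\in Q\cap J_p$;
\item $|g_0(x)-f(p)|\ge4r$ for $x\in J_p\setminus\bigcup_q\Int T_q$.
\end{enumerate}
To see that this is possible, note that $\{y\in W_{f(p)}:|y-f(p)|\ge4r\}$ consists of one or two nondegenerate intervals. By \eqref{e:expand} it contains the values of $f$ at those of the points $p\pm r$ that lie in $I$. Each component of $J_p\setminus\bigcup_q\Int T_q$ contains at most one of these two points. We map each component affinely into one of those intervals, keeping the values at $p\pm r$, and then define $g_0$ on the intervals $T_q$.

The map $g_0$ is onto by (a). Let $g=h\circ g_0$ be its normalization. Up to finitely many points, the sets $\{g_0<y\}$ and $\{f<y\}$ can differ only inside an interval $J_p$ with $y\in\Int W_{f(p)}$, and there is at most one such $p$. Hence $\rho(h,\id)\le2r$ and $h(W_p)=W_p$ for all $p$. So $\rho(g,f)\le(2L+2)r$.

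\smallskip\noindent\textbf{Step 3. Location of the periodic points.}
Let $x\in B[p,r_0]\setminus\bigcup_q\Int T_q$. Using \eqref{e:expand} if $x\notin J_p$, and (a), (b) if $x\in J_p$, we get
\[
2\max\{r,|x-p|\}\le|g(x)-f(p)|\le2Lr_0 .
\]
If $g(x)\in B(P,r_0)$, the upper bound shows that $f(p)$ is the point of $P$ nearest to $g(x)$. The lower bound then shows that $g(x)$ again lies outside $\bigcup_qT_q$. Now the whole orbit of a point $x\in\fix(g,k)$ lies in $B(P,r_0)$. If such an $x$ were outside $\bigcup_q\Int T_q$, induction would give $\dist(g^n(x),P)\ge2^nr$ for all $n\ge1$, which is absurd. Thus $\fix(g,k)\subset\bigcup_q\Int T_q$, and the same inclusion holds for all $g'$ near $g$.

For $q\in Q\cap J_p$ and $q'\in Q\cap J_{f(p)}$ we have $T_{q'}\subset\Int W_{f(p)}=\Int g(T_q)$. So $g'(T_q)\supset T_{q'}$ for all $g'$ near $g$. Since $f^k(p)=p$, each $T_q$ begins a loop of $k$ such coverings, and by Lemma~\ref{l:cover} it meets $\fix(g',k)$. Hence $\fix(g',k)\in\mathcal O$ for all $g'$ near $g$.
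\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:typical}]
By Theorem~\ref{t:typical} it suffices to use generic properties of $K\in\K$. These are known (see \cite{FW,BM,Myc}), and we recall the short arguments.

(1) Fix an open interval $J\subset I$ with rational endpoints and $n\ge1$. Consider the sets $K$ such that either $K\cap\overline J=\emptyset$ or, for some $r<1/n$, the set $K\cap J$ contains more than $r^{-1+1/n}$ points at mutual distances greater than $r$. They form an open family. It is dense, as one sees by adding a fine arithmetic progression to a finite set. So every nonempty relatively open subset of a generic $K$ has upper box dimension one, and hence packing dimension one \cite[Chapter 3]{Fal}. The set $\per(f,k)$ is relatively open in $\fix(f,k)$, and it is generically nonempty by \cite[Theorem 1]{BCOT}.

(2) The sets $K$ covered by finitely many open intervals $J_i$ with $|J_i|<1/n$ and $\sum\varphi(|J_i|)<1/n$ form an open family that contains all finite sets. So $\mathcal H^\varphi(K)=0$ for generic $K$. Now take the union over $k$.

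(3) Balka and M\'ath\'e \cite{BM} proved that a generic compact subset of a Polish space is either finite or has positive and finite $\mathcal H^\psi$-measure for some gauge $\psi$. Finite sets are excluded by (1).

(4) Fix $n\ge1$ and a nonzero integer polynomial in $j$ variables. The sets $K$ that contain the coordinates of a zero of it, at mutual distances at least $1/n$, form a closed nowhere dense family. So a generic $K$ is algebraically independent. Finally, $\per(f)$ is the increasing union of the sets $\fix(f,k!)$.
\end{proof}

\section{Limit and s-limit shadowing for interval maps}\label{sec:sh}

A sequence $(x_t)_{t\ge0}$ in $I$ is a \emph{$\delta$-pseudo orbit} of $f$ if $|f(x_t)-x_{t+1}|<\delta$ for all $t$. It is an \emph{asymptotic pseudo orbit} if $|f(x_t)-x_{t+1}|\to0$. An orbit $(z_t)_{t\ge0}$ \emph{$\eps$-traces} it if $|z_t-x_t|\le\eps$ for all $t$, and \emph{traces it in the limit} if $|z_t-x_t|\to0$.

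\begin{defn}\label{d:shadowing}
A map $f\in C(I)$ has
\begin{itemize}
\item \emph{shadowing} if for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo orbit is $\eps$-traced by an orbit;
\item \emph{periodic shadowing} if for each $\eps>0$ there is $\delta>0$ such that every periodic $\delta$-pseudo orbit is $\eps$-traced by a periodic orbit;
\item \emph{limit shadowing} if every asymptotic pseudo orbit is traced in the limit by an orbit;
\item \emph{s-limit shadowing} if it has shadowing and for each $\eps>0$ there is $\delta>0$ such that every asymptotic $\delta$-pseudo orbit is both $\eps$-traced and traced in the limit by one and the same orbit.
\end{itemize}
\end{defn}

\subsection{Proof of genericity of s-limit shadowing}
The difficulty is to pass from a coarse partition to a fine one. The image of a coarse cell need not contain the fine cell that the pseudo orbit visits next. We arrange instead that the inclusion holds after one more application of the map. Delayed inclusions of this kind were used for maps of constant slope in \cite{CKY,GOP}. Here they are made stable under perturbation.

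Fix $m\ge1$ and put $\ell:=1/m$. The \emph{$m$-cells} are the intervals $[i\ell,(i+1)\ell]$, $0\le i<m$. The closed middle third of a cell $C$ is denoted by $C^*$. The set
\[
A_m:=\{0\}\cup\bigcup_{i=0}^{m-1}\bigl(i\ell,(i+\tfrac13)\ell\bigr)
\]
is relatively open in $I$. Let $\U_m$ be the set of $g\in C(I)$ such that, for each $m$-cell $C$, the interval $g(C)=[\alpha,\beta]$ satisfies
\begin{enumerate}[(i)]
\item $\alpha\in A_m$ and $1-\beta\in A_m$;
\item $\alpha<g(x)<\beta$ for all $x\in C\setminus\Int C^*$.
\end{enumerate}
Since $\alpha$ and $\beta$ depend continuously on $g$, the set $\U_m$ is open.

\begin{lem}\label{l:dense}
For every $n$, the set $\bigcup_{m\ge n}\U_m$ is dense in $C(I)$, and its intersection with $\CL$ is dense in $\CL$.
\end{lem}

\begin{proof}
Given $f\in C(I)$ and $m$, choose $f_1\in\PA$ with values in $(0,1)$ and $\rho(f_1,f)<\ell/20$. For each $m$-cell $C$, let $a_C$ be the largest element of $\{0\}\cup\{(i+\frac16)\ell:0\le i<m\}$ smaller than $\min f_1(C)$. Let $b_C$ be the smallest element of $\{1\}\cup\{(i+\frac56)\ell:0\le i<m\}$ larger than $\max f_1(C)$. Change $f_1$ on a subinterval of each $\Int C^*$ of length less than $\ell^2/20$, so as to obtain $g_0\in\PA$ with $g_0(C)=[a_C,b_C]$. Then $g_0\in\U_m$, and
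\[
\rho(g_0,f)\le\max_C\diam f(C)+2\ell,
\]
which tends to $0$ as $m\to\infty$.

Now let $f\in\CL$. As $f$ is onto, some $a_C$ equals $0$ and some $b_C$ equals $1$, so $g_0$ is onto. Its normalization $g=h\circ g_0$ satisfies $\rho(h,\id)\le\ell/10$ by Lemma~\ref{l:norm}. Since $h$ is increasing and fixes $0$ and $1$, and $\ell/10<\ell/6$, conditions (i) and (ii) hold for $g$ too.
\end{proof}

\begin{lem}\label{l:cells}
If $g\in\U_m$, there is $\delta_m\in(0,1/m)$ such that for all $m$-cells $C,D$:
\begin{enumerate}
\item $g(B(D,\delta_m))=g(D^*)$;
\item if $\dist(g(C),D)<\delta_m$, then $g(C)\supset D^*$.
\end{enumerate}
\end{lem}

\begin{proof}
By (ii), $g(D)=g(D^*)$ and the endpoints of $D$ are mapped into $\Int g(D)$. This gives (1) for small $\delta_m$. Take $\delta_m$ also smaller than all positive distances $\dist(g(C),D)$. Then in (2) the interval $g(C)=[\alpha,\beta]$ meets $D=[i\ell,(i+1)\ell]$, so $\alpha\le(i+1)\ell$ and $\beta\ge i\ell$. By (i), this forces $\alpha<(i+\frac13)\ell$ and $\beta>(i+\frac23)\ell$.
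\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
By Lemma~\ref{l:dense}, in either space the generic map $g$ belongs to $\U_m$ for infinitely many $m$. Fix such a $g$ and $\eps>0$. Put
\[
e_m:=1/m+\sup\{|g(x)-g(y)|:|x-y|\le1/m\},
\]
so that $e_m$ decreases to $0$. Choose $m_1<m_2<\cdots$ with $g\in\U_{m_n}$, $e_{m_1}<\eps$ and $1/m_{n+1}<\delta_{m_n}$.

Let $(x_t)$ be a $\delta_{m_1}$-pseudo orbit. Choose a nondecreasing sequence $m(t)$ with values in $\{m_1,m_2,\dots\}$ such that $|g(x_t)-x_{t+1}|<\delta_{m(t)}$ for all $t$. The constant sequence $m_1$ is always allowed. If the pseudo orbit is asymptotic, we choose $m(t)\to\infty$. Let $C_t$ be an $m(t)$-cell containing $x_t$.

Fix $t$. If $m(t+1)=m(t)$, put $D:=C_{t+1}$. Otherwise let $D$ be an $m(t)$-cell containing $x_{t+1}$. In both cases $C_{t+1}\subset B(D,\delta_{m(t)})$. Lemma~\ref{l:cells} gives $g(C_t)\supset D^*$ and then
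\[
g(g(C_t))\supset g(D^*)=g(B(D,\delta_{m(t)}))\supset g(C_{t+1}).
\]
So Lemma~\ref{l:cover} applies to $K_0:=C_0$, $K_{t+1}:=g(C_t)$. The resulting orbit satisfies $|z_0-x_0|\le e_{m(0)}$ and $|z_{t+1}-x_{t+1}|\le e_{m(t)}$. It $\eps$-traces $(x_t)$, and it traces $(x_t)$ in the limit when $m(t)\to\infty$.
\end{proof}

\subsection{Shadowing implies limit shadowing}
Throughout this subsection $f\in C(I)$ is an arbitrary map with shadowing. We begin with periodic shadowing, which is elementary.

\begin{lem}\label{l:periodic}
If a sequence $(x_t)$ with $x_{t+N}=x_t$ is $\eps$-traced by an orbit, then it is $\eps$-traced by a periodic orbit.
\end{lem}

\begin{proof}
The set $Z$ of initial points of $\eps$-tracing orbits is compact and nonempty, and $f^N(Z)\subset Z$. Hence $Z':=\bigcap_jf^{jN}(Z)$ is nonempty and $f^N(Z')=Z'$. Apply Lemma~\ref{l:cover} to the convex hulls $K_t\subset B[x_t,\eps]$ of the sets $f^t(Z')$.
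\end{proof}

Now fix an asymptotic pseudo orbit $\mathbf x=(x_t)$, and let $\Omega$ be its set of limit points. Then $\dist(x_t,\Omega)\to0$. For $c>0$ put
\[
R(c):=\bigcup_{n\ge0}f^n(B(\Omega,c)).
\]
This set is forward invariant and increases with $c$. The next lemma says that a long interval which comes from near $\Omega$ cannot be short when it returns there.

\begin{lem}\label{l:collapse}
For every $\gamma>0$ there is $c=c(\gamma)\in(0,\gamma]$ with the following property. If $J\subset R(c)$ is a compact interval with $|J|\ge\gamma$, $n\ge0$, and $f^n(J)$ meets $B(\Omega,c)$, then $|f^n(J)|\ge c$.
\end{lem}

\begin{proof}
Suppose not. Then for all large $i$ there are $J_i\subset R(1/i)$ and $n_i$ such that $|J_i|\ge\gamma$, $|f^{n_i}(J_i)|<1/i$ and $f^{n_i}(J_i)\subset B(\Omega,2/i)$. Along a subsequence, all $J_i$ contain one nondegenerate interval $J$.

Let $z\in J$ and $\delta>0$. For $i$ in the subsequence, write $z=f^a(y)$ with $y\in B(\Omega,1/i)$. There are arbitrarily large $s$ and $t\ge s+2$ with $|x_s-f^{n_i}(z)|<2/i$ and $|x_t-y|<1/i$. If $i$ and $s$ are large, repetition of the block
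\[
y,\ f(y),\ \dots,\ f^{a+n_i}(y),\ x_{s+1},\ \dots,\ x_{t-1}
\]
gives a periodic $\delta$-pseudo orbit through $z$. By shadowing and Lemma~\ref{l:periodic}, $z$ is a limit of periodic points. So $J$ contains two distinct periodic points $p,q$. But then $|f^n(J)|\ge|f^n(p)-f^n(q)|$ is bounded away from zero, a contradiction.
\end{proof}

Let $(w_j)$ be an orbit, $r>0$, and $J_0\subset B[w_0,r]$ a compact interval containing $w_0$. The \emph{$r$-trimmed images} of $J_0$ along $(w_j)$ are the intervals
\[
J_{j+1}:=f(J_j)\cap B[w_{j+1},r].
\]
Each $J_j$ contains $w_j$. In particular,
\begin{equation}\label{e:trim}
J_{j+1}\ne f(J_j)\quad\Longrightarrow\quad|J_{j+1}|\ge r.
\end{equation}

\begin{lem}\label{l:trim}
Let $\gamma\le r$ and $c=c(\gamma)$. If $|J_0|\ge\gamma$, $J_0\subset R(c)$, and $w_j\in B(\Omega,c)$ for all $j$, then $|J_j|\ge c$ for all $j$.
\end{lem}

\begin{proof}
By \eqref{e:trim}, $J_j=f^{j-i}(J_i)$ for some $i\le j$ with $|J_i|\ge\gamma$. Since $J_i\subset R(c)$ and $w_j\in J_j$, Lemma~\ref{l:collapse} applies.
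\end{proof}

For $\eps>0$ and $t\ge T$ define
\[
E_T(\eps,T):=B[x_T,\eps],\qquad E_{t+1}(\eps,T):=f(E_t(\eps,T))\cap B[x_{t+1},\eps].
\]
These sets are compact intervals or empty. The set $E_t(\eps,T)$ consists of the positions at time $t$ of the orbits that $\eps$-trace $\mathbf x$ from time $T$ to time $t$. The accuracy of tracing can be improved at time $t$ if this set surrounds $x_t$. We show that this happens infinitely often, unless the shifts $\sigma^s\mathbf x:=(x_{s+j})_{j\ge0}$ form a precompact set in the supremum norm $\|\cdot\|$.

\begin{prop}\label{p:key}
Suppose there are $d>0$ and an infinite set $S$ of times such that $\|\sigma^s\mathbf x-\sigma^t\mathbf x\|>d$ for all distinct $s,t\in S$. Then for every $\eps>0$ there are $\eta(\eps)>0$ and $T(\eps)$ such that, for each $T\ge T(\eps)$,
\[
[x_t-\eta(\eps),\,x_t+\eta(\eps)]\subset E_t(\eps,T)\quad\text{for infinitely many }t.
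\]
\end{prop}

\begin{proof}
\textbf{Step 1. Constants.}
After shrinking $S$, we may assume that $x_s$ converges to some $y\in\Omega$ as $s\to\infty$ in $S$. Put
\[
r:=\tfrac13\min\{\eps,d\},\qquad c_1:=c(r),\qquad c_2:=c(c_1/4).
\]
Choose $b\in(0,c_2/4]$ so that $|x-x'|\le b$ implies $|f(x)-f(x')|\le c_2/2$, and put $\eta=\eta(\eps):=b/4$. Thus
\[
\eta\le c_2/16\le c_1/64\le r/64.
\]
Choose $\delta\in(0,\eta]$ so that all $\delta$-pseudo orbits are $\eta$-traced. Choose $T(\eps)$ so that for $t\ge T(\eps)$ we have $|f(x_t)-x_{t+1}|<\delta/2$ and $\dist(x_t,\Omega)<\eta$, and also $|x_t-y|<\delta/4$ if $t\in S$.

Fix $T\ge T(\eps)$, write $E_t:=E_t(\eps,T)$, and remove from $S$ all times up to $T$. Let $(u_i)_{i\ge T}$ be an orbit that $\eta$-traces $(x_i)_{i\ge T}$. For $s,t\in S$, possibly equal, the sequence $x_T,\dots,x_{s-1},x_t,x_{t+1},\dots$ is a $\delta$-pseudo orbit. So there is an orbit $(z^{s,t}_i)_{i\ge T}$ with
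\begin{equation}\label{e:splice}
|z^{s,t}_i-x_i|\le\eta\quad(T\le i<s),\qquad|z^{s,t}_{s+j}-x_{t+j}|\le\eta\quad(j\ge0).
\end{equation}
Both $u_s$ and $z^{s,t}_s$ lie in $B[y,2\eta]$.

\smallskip\noindent\textbf{Step 2. The sets $E_i$ are eventually long.}
Let $L_i$, $i\ge T$, be the $r$-trimmed images of $L_T:=B[x_T,\eta]$ along $(u_i)$. Since $r+\eta\le\eps$ and $L_T\subset B(\Omega,2\eta)$, we have
\begin{equation}\label{e:L}
L_i\subset E_i\cap R(c_2)\qquad(i\ge T).
\end{equation}
The orbit $z^{s,t}$ starts in $L_T$ and stays within $4\eta\le r$ of $(u_i)$ up to time $s$. Hence
\begin{equation}\label{e:inL}
z^{s,t}_s\in L_s .
\end{equation}
If $s\ne t$, then at some time this orbit is at distance more than $d-2\eta>r$ from $(u_i)$. At the first time $i$ with $z^{s,t}_i\notin L_i$ we have $L_i\ne f(L_{i-1})$, so $|L_i|\ge r$ by \eqref{e:trim}. Lemma~\ref{l:trim} with $\gamma=r$, applied from that time on, gives $|L_i|\ge c_1$ for all large $i$.

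So for large $s\in S$, the interval $L_s$ extends at least $c_1/2$ to one side of $u_s$. One of the two sides occurs for infinitely many $s$. The two cases are symmetric, and we assume that it is the right side. Then $L_s$ contains $v:=y+c_1/3$ for all $s$ in an infinite set $S'\subset S$.

\smallskip\noindent\textbf{Step 3. One interval serves two times.}
Take distinct $s,t\in S'$, as large as we please. Put
\[
a_s:=\min\{z^{s,s}_s,z^{s,t}_s\},\qquad a_t:=\min\{z^{t,s}_t,z^{t,t}_t\}.
\]
Exchanging $s$ and $t$ if necessary, assume $a_s\le a_t$. By \eqref{e:inL}, the interval $J_0:=[a_t,v]$ lies in $L_s\cap L_t$. So $J_0\subset E_s\cap E_t\cap R(c_2)$ by \eqref{e:L}. Since $|a_t-y|\le2\eta$, we have $c_1/4\le|J_0|\le r$.

The interval $J_0$ contains $w_0:=z^{t,s}_t$ and $w_0':=z^{t,t}_t$. By \eqref{e:splice}, the orbits of these points satisfy
\[
|w_j-x_{s+j}|\le\eta,\qquad|w'_j-x_{t+j}|\le\eta\qquad(j\ge0).
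\]
We have $|w_0-w_0'|\le4\eta=b$, whereas $\sup_j|w_j-w_j'|>d-2\eta>b$. Let $n\ge1$ be the first time with $|w_n-w_n'|>b$. By the choice of $b$,
\[
|w_j-w_j'|\le c_2/2\qquad(0\le j\le n).
\]
Let $J_j$ be the $r$-trimmed images of $J_0$ along $(w_j)$. For $j\le n$, the interval $J_j$ contains $w_j$ and $w_j'$, and all its points are within $r+c_2/2+\eta\le\eps$ of both $x_{s+j}$ and $x_{t+j}$. By induction, $J_n\subset E_{s+n}\cap E_{t+n}$. Lemma~\ref{l:trim} with $\gamma=c_1/4$ gives $|J_n|\ge c_2$.

The segment with endpoints $w_n,w_n'$ has length between $b$ and $c_2/2$. So $J_n$ extends beyond it by at least $c_2/4\ge b$ on one side. Therefore $J_n$ contains $[w_n-b,w_n+b]$ or $[w_n'-b,w_n'+b]$. As $b=4\eta$, the required inclusion holds at time $s+n$ or at time $t+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Periodic shadowing follows from Lemma~\ref{l:periodic}. To trace $\mathbf x$ in the limit we distinguish two cases.

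\smallskip\noindent\emph{Case 1: the set $\{\sigma^s\mathbf x:s\ge0\}$ is totally bounded in the supremum norm.}
We use the classical argument for asymptotically almost periodic sequences, which goes back to Fr\'echet. Choose $s_1<s_2<\cdots$ so that $\sigma^{s_i}\mathbf x$ converges and $p_i:=s_{i+1}-s_i\to\infty$. Along a subsequence, $\sigma^{p_i}\mathbf x$ converges in norm to some $\mathbf z=(z_t)_{t\ge0}$. This is an orbit, because $p_i\to\infty$ and $\mathbf x$ is an asymptotic pseudo orbit. Moreover,
\[
\limsup_{t\to\infty}|z_t-x_t|\le\|\mathbf z-\sigma^{p_i}\mathbf x\|+\|\sigma^{s_{i+1}}\mathbf x-\sigma^{s_i}\mathbf x\|,
\]
and the right side tends to $0$ along the subsequence.

\smallskip\noindent\emph{Case 2: the set is not totally bounded.}
Then Proposition~\ref{p:key} applies. The intervals $f^n(I)$ decrease to an interval $I_\infty$ with $f(I_\infty)=I_\infty$. Since $E_t(1,T)\subset f^{t-T}(I)$, the number $\eps_1:=\eta(1)/2$ satisfies $B[x_t,\eps_1]\subset I_\infty$ for infinitely many $t$. Let $T_1\ge T(\eps_1)$ be such a time. Inductively, put $\eps_{n+1}:=\min\{\eta(\eps_n),\eps_n/2\}$ and choose $T_{n+1}>\max\{T_n,T(\eps_{n+1})\}$ with
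\[
B[x_{T_{n+1}},\eps_{n+1}]\subset E_{T_{n+1}}(\eps_n,T_n).
\]
The intervals $K_t:=E_t(\eps_n,T_n)$, $T_n\le t<T_{n+1}$, are nonempty and satisfy $f(K_t)\supset K_{t+1}$ for all $t\ge T_1$. Lemma~\ref{l:cover} gives an orbit $(z_t)_{t\ge T_1}$ with $z_t\in K_t$, so $|z_t-x_t|\to0$. Since $z_{T_1}\in I_\infty$, this orbit extends back to time $0$.

\smallskip
It remains to prove the converse in $\CL$. By \cite[Theorem 1.1]{Kaw}, if a continuous map of a compact metric space has limit shadowing, then its restriction to the non-wandering set has shadowing. For $f\in\CL$ this set is $I$, by Poincar\'e recurrence.
\end{proof}

\subsection{Shadowing does not imply s-limit shadowing}
The obstruction is a fixed point $p$ that tracing orbits can approach only from the right, while other fixed points accumulate on $p$ from the left.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $U\subset\CL$ be nonempty and open. By \cite{BCOTcp} we may assume that $U$ consists of leo maps. In view of Theorem~\ref{t:limit}, it suffices to find a map in $U$ with shadowing but without s-limit shadowing.

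\smallskip\noindent\textbf{Step 1. A closed family of maps.}
Take $f\in U\cap\PA_\lambda$ with $f\ne\id$, and a small $\theta>0$. Since $\int(f-\id)\,d\lambda=0$, the function $f-\id$ takes both signs. So there is $p\in(0,1)$ with $p<f(p)<p+\theta$. Take a closed interval $J\subset(0,1)$ with $p\in\Int J$ and $|J|<\theta$, on which $p<f<p+\theta$. Fix $c<e$ in $\Int J$ with $c>p$. Change $f$ inside $J$ to a map $g_0\in\PA$ with $g_0(p)=g_0(c)=p$ and $g_0(J)=[p,\max f(J)]$. This map is onto and $\{g_0<p\}=\{f<p\}$, so its outer homeomorphism fixes $p$. Its normalization is therefore within $2\theta$ of $f$ and belongs to
\[
\F:=\{g\in\PA_\lambda:\ g(p)=g(c)=p,\ \ g\ge p\text{ on a neighborhood of }[p,e]\}.
\]
For small $\theta$ we thus have $\F\cap U\ne\emptyset$. Let $X$ be the closure of $\F$ in $\CL$. It is a complete metric space, and every $g\in X$ satisfies $g(c)=p$ and $g\ge p$ on $[p,e]$.

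\smallskip\noindent\textbf{Step 2. For generic $g\in X$, fixed points accumulate on $p$ from the left.}
Let $f\in\F$ and $0<\theta<\min\{p,1-p\}$. Choose $y\in(p-\theta,p)$ so close to $p$ that $p<f<p+\theta$ on $[y,p)$. Choose also $y_0\in(p-\theta,y)$, and $y'\in(0,1)$ with $p-\theta<f(y')<p$. Insert into the graph of $f$ a narrow downward spike with tip $(y,y_0)$ and a narrow upward spike with tip $(y',p+\theta)$, keeping the map onto and in $\PA$. Call the result $g_0$.

The first spike adds measure to the set where the map is below $p$, and the second removes measure from it. Each of the two amounts can be given any sufficiently small positive value. We make them equal, and take the total width of the spikes less than $y-y_0$. The outer homeomorphism $h$ then fixes $p$, and $\rho(h,\id)<y-y_0$. So $g:=h\circ g_0$ belongs to $\F$, and $\rho(g,f)\le3\theta$. Moreover, $g(y)<y$, while $g(x)\ge p>x$ for $x<p$ close to $p$. Hence all maps near $g$ have a fixed point in $(p-\theta,p)$. Thus for each $n$, an open dense set of maps in $X$ has a fixed point in $(p-1/n,p)$.

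\smallskip\noindent\textbf{Step 3. Shadowing is generic in $X$.}
We adapt the covering argument from the proof of \cite[Theorem 3]{BCOT}. Let $f\in\F$ and $\eps>0$. Window perturbations on the cells of a fine partition that has $p$ and $c$ among its partition points keep $f$ in $\F$. So we may assume that all slopes of $f$ have absolute value at least $3$. In particular, $f$ has finitely many fixed points.

The points $p$ and $c$ are strict local minima of $f$. For small $v>0$, let $C_p$ and $C_c$ be the components of $f^{-1}([p,p+v])$ that contain them. The points $p$ and $c$ cut these intervals into four pieces, each mapped onto $[p,p+v]$. Let $W$ be the finite set of values of $f$ at $0$, $1$ and the turning points. For small $v$, none of the four endpoints of $C_p$ and $C_c$ lies in $W\cup\{p+v\}$. We complete $C_p,C_c$ to a partition of $I$ into closed cells of length less than $\eps$, whose set $A$ of interior partition points satisfies
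\[
A\cap(W\cup f(A))=\emptyset.
\]
This is done by adding points one at a time, since each new point has to avoid only finitely many values. The mesh can be taken as small as we wish.

No endpoint of the image of a cell lies in $A$. So there is $\kappa>0$ such that, for any cells $C,D$, either $|f(C)\cap D|\ge3\kappa$ or $\dist(f(C),D)\ge2\kappa$. Take an odd $m>4/\kappa$. Let $F$ be obtained by $m$-fold window perturbations on the four pieces of $C_p,C_c$ and on all the other cells. If the mesh is small, then $F\in\F$ and $F$ is as close to $f$ as we wish. Each subinterval of length $\kappa$ of a cell $C$ is mapped by $F$ onto $F(C)=f(C)$.

Let $\rho(g,F)<\kappa$, let $(x_t)$ be a $\kappa$-pseudo orbit of $g$, and let $C_t$ be a cell containing $x_t$. Then $\dist(f(C_t),C_{t+1})<2\kappa$, so $|f(C_t)\cap C_{t+1}|\ge3\kappa$. Put $K_0:=C_0$, and let $K_{t+1}$ be the closed interval of length $\kappa$ concentric with $f(C_t)\cap C_{t+1}$. Then $F(K_t)=f(C_t)$, and hence $g(K_t)\supset K_{t+1}$. By Lemma~\ref{l:cover}, $(x_t)$ is $\eps$-traced. So for each $\eps$, on an open dense subset of $X$, all sufficiently accurate pseudo orbits are $\eps$-traced. Taking $\eps=1/n$ proves the claim.

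\smallskip\noindent\textbf{Step 4. Conclusion.}
By Baire's theorem, some $g\in X\cap U$ has the properties from Steps 2 and 3. Fix $0<\eps<\min\{c-p,e-c\}$. Given any $\delta>0$, take a fixed point $q\in(p-\delta,p)$ of $g$. Then
\[
c,\ q,\ q,\ q,\ \dots
\]
is an asymptotic $\delta$-pseudo orbit. Let $(z_t)$ be an orbit that $\eps$-traces it. Then $z_0\in[p,e]$. If $z_t\in[p,e]$, then $p\le z_{t+1}\le q+\eps<e$. So $z_t\ge p>q$ for all $t$, and $z_t$ does not converge to $q$. Thus $g$ has shadowing but not s-limit shadowing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} R.~Balka, A.~M\'ath\'e, \emph{Generalized Hausdorff measure for generic compact sets}, Ann. Acad. Sci. Fenn. Math. 38 (2013), 797--804.

\bibitem{BC} L.~Block, W.~A.~Coppel, \emph{Dynamics in one dimension}, Lecture Notes in Math. 1513, Springer, 1992.

\bibitem{BCOT} J.~Bobok, J.~\v Cin\v c, P.~Oprocha, S.~Troubetzkoy, \emph{Periodic points and shadowing property for generic Lebesgue measure preserving interval maps}, arXiv:2103.14309; Nonlinearity 35 (2022).

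\bibitem{BCOTcirc} J.~Bobok, J.~\v Cin\v c, P.~Oprocha, S.~Troubetzkoy, \emph{S-limit shadowing is generic for continuous Lebesgue measure preserving circle maps}, arXiv:2104.03999; Ergodic Theory Dynam. Systems 43 (2023).

\bibitem{Survey} J.~Bobok, J.~\v Cin\v c, P.~Oprocha, S.~Troubetzkoy, \emph{Continuous Lebesgue measure-preserving maps on one-dimensional manifolds: a survey}, arXiv:2303.17873.

\bibitem{BCOTcp} J.~Bobok, J.~\v Cin\v c, P.~Oprocha, S.~Troubetzkoy, \emph{Interval maps with dense periodicity}, arXiv:2402.05638.

\bibitem{BCOTent} J.~Bobok, J.~\v Cin\v c, P.~Oprocha, S.~Troubetzkoy, \emph{Generic continuous Lebesgue measure-preserving interval maps are nowhere monotone but invertible a.e.}, arXiv:2405.09917.

\bibitem{BT} J.~Bobok, S.~Troubetzkoy, \emph{Typical properties of interval maps preserving the Lebesgue measure}, arXiv:1906.07558; Nonlinearity 33 (2020).

\bibitem{CKY} E.~M.~Coven, I.~Kan, J.~A.~Yorke, \emph{Pseudo-orbit shadowing in the family of tent maps}, Trans. Amer. Math. Soc. 308 (1988), 227--241.

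\bibitem{Fal} K.~Falconer, \emph{Fractal geometry: mathematical foundations and applications}, 2nd ed., Wiley, 2003.

\bibitem{FW} D.~Feng, J.~Wu, \emph{Category and dimension of compact subsets of $\mathbb R^n$}, Chinese Sci. Bull. 42 (1997).

\bibitem{GOP} C.~Good, P.~Oprocha, M.~Puljiz, \emph{Shadowing, asymptotic shadowing and s-limit shadowing}, Fund. Math. 244 (2019), 287--312.

\bibitem{GL} P.-A.~Guih\'eneuf, T.~Lefeuvre, \emph{On the genericity of the shadowing property for conservative homeomorphisms}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{Kaw} N.~Kawaguchi, \emph{On the shadowing and limit shadowing properties}, arXiv:1710.00313.

\bibitem{MO} M.~Mazur, P.~Oprocha, \emph{S-limit shadowing is $C^0$-dense}, J. Math. Anal. Appl. 408 (2013), 465--475.

\bibitem{MR} J.~Meddaugh, B.~Raines, \emph{Shadowing and internal chain transitivity}, Fund. Math. 222 (2013), 279--287.

\bibitem{MS} J.~Meddaugh, E.~Stephens, \emph{Shadowing and inverse shadowing in spaces retractable onto graphs}, arXiv:2608.28845.

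\bibitem{Miz} I.~Mizera, \emph{Generic properties of one-dimensional dynamical systems}, in: Ergodic theory and related topics III, Lecture Notes in Math. 1514, Springer, 1992, 163--173.

\bibitem{Myc} J.~Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem{OU} J.~C.~Oxtoby, S.~M.~Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. 42 (1941), 874--920.

\end{thebibliography}

\end{document}
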